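\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}\newcommand{\fC}{\mathfrak C}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\bp}{\mathbf p}
\newcommand{\bi}{\mathbf i}\newcommand{\by}{\mathbf y}\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\la}{\lambda}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
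\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Modular structure of cells in unequal parameter Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming conjectures of G.~Lusztig, T.~Pietraho described the Weyl group module carried by a left cell in type $B_n$ in terms of domino tableaux. We show unconditionally that these tableaux also govern the non-semisimple specializations of a cell module. At a complex root of unity, its Jantzen layers are semisimple and are computed by the canonical basis of a Fock space, as predicted by C.~Bonnaf\'e and N.~Jacon. Away from roots of unity, and over any field, a single modification of the Kazhdan-Lusztig basis is adapted to all submodules, and open cycles sort its elements into composition factors.
\end{abstract}
\maketitle

\section{Introduction}

Let $W_n$ be the Weyl group of type $B_n$ with simple reflections $s_0,\dots,s_{n-1}$. Give $s_0$ the weight $b$ and the others the weight $a$, where $a$ and $b$ are positive integers, and let $\cH$ be the Hecke algebra over $\cA=\Z[v^{\pm1}]$ with parameters $Q=v^b$ and $q=v^a$. Each Kazhdan-Lusztig left cell $\fC$ carries an $\cH$-module $[\fC]$ with basis $\{e_x\mid x\in\fC\}$.

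Write $s=b/a$, and put $r=\lfloor s\rfloor$ if $s\notin\N$ and $r=s-1$ otherwise. Domino insertion attaches to $w\in W_n$ a left tableau $\fs(w)$ and a right tableau $\ft(w)$ of rank $r$, and the possible shapes $\la$ index the irreducible $W_n$-modules $[\la]$. If $s\in\N$, let $\PP(\ft)$ be the set of shapes obtained by moving $\ft$ through sets of non-core open cycles. If $s\notin\N$, let it consist of the shape of $\ft$. T.~Pietraho \cite{P1} proved that
\begin{equation}\label{eq:piet}
[\fC]_{v=1}\cong\bigoplus_{\la\in\PP(\ft(w))}[\la]\qquad(w\in\fC).
\end{equation}
His proof assumes Lusztig's conjectures {\bf P1-P15} and uses a theorem of C.~Bonnaf\'e whose scope was later narrowed by an erratum \cite{Bo}. The cases $s=1$ and $s>n-1$ go back to \cite{Mc} and \cite{BI}; see also \cite{BGIL,HP}.

Formula \eqref{eq:piet} concerns a semisimple fiber of $[\fC]$. Our subject is the other fibers. Let $\xi\in\C^\times$, let $\cO=\C[[v-\xi]]$, and denote specialization at $v=\xi$ by a subscript. The \emph{Jantzen filtration} of $[\fC]_\xi$ consists of the images $[\fC]_\xi^k$ of
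\[
\{x\in[\fC]_\cO\mid C_wx\in(v-\xi)^k[\fC]_\cO\text{ for all $w$ in the two-sided cell of }\fC\}.
\]
Whenever the Kazhdan-Lusztig basis $\{C_w\}$ is cellular up to signs, this is the filtration defined by the cellular form.

\begin{theorem}\label{thm:A}
For all $a,b,\xi$ and every left cell $\fC$, the Jantzen layers of $[\fC]_\xi$ are semisimple. If $w\in\fC$ and $D$ is a simple $\cH_\xi$-module, then
\[
\sum_{k\ge0}\big[\,[\fC]_\xi^k/[\fC]_\xi^{k+1}:D\,\big]\,t^k=\sum_{\la\in\PP(\ft(w))}d_{\la D}(t),
\]
where the polynomials $d_{\la D}$ are as follows.
\begin{enumerate}
\item If $\cH_\xi$ is semisimple, they form the identity matrix.
\item If $\xi^{2a}\ne1$, they are the coefficients of the canonical basis of the highest weight module in the Fock space of Section \ref{sec:fock}.
\item In the remaining case $\xi^{2a}=1$, $\xi^{2b}=-1$, they are determined by counting vertical dominos, as in \eqref{eq:spin}.
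\end{enumerate}
\end{theorem}

No conjecture is assumed, and the case $\xi=1$ is \eqref{eq:piet}. For $s\notin\N$, the formula in case (2) was conjectured by C.~Bonnaf\'e and N.~Jacon \cite[\S4.5]{BJ}; Corollary \ref{cor:BJ} treats their two-parameter setting. The analogue in type $A$ is a theorem of P.~Shan \cite{Sh}, the value at $t=1$ comes from Ariki's theorem \cite{Ar}, and X.~Yvonne \cite{Yv} made a parallel conjecture for cyclotomic Schur algebras.

Our second result locates individual submodules, in any characteristic. Let $s\in\N$, let $\Bbbk$ be a field, and specialize the parameters so that $Q^2=-q^{2s}$ and $q$ is not a root of unity. The simple modules $D_\PP$ are then indexed by the sets $\PP=\PP(\ft)$.

\begin{theorem}\label{thm:B}
Let $s\in\N$.
\begin{enumerate}
\item Put $Q=z^{-1}q^s$ and order the monomials of $\Z[q^{\pm1},z^{\pm1}]$ lexicographically, so that the ratio of the weights is infinitesimally smaller than $s$. Every left cell module $[\fC]$ of this algebra has a basis
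\[
f_x\in e_x+\sum_{y<x}z\Z[z]\,e_y\qquad(x\in\fC)
\]
with the following property. For every field $\Bbbk$ and every specialization with $z^2=-1$ and $q$ not a root of unity, each submodule of $[\fC]_\Bbbk$ is spanned by a subset of this basis. The module is multiplicity free, and $f_x$ belongs to the composition factor $D_{\PP(\fs(x))}$.
\item Let $\fC$ be a left cell for $b=sa$, and let $w\in\fC$. If $\Bbbk$ has characteristic $2$ and $v$ is not sent to a root of unity, then $[\fC]_\Bbbk$ is the projective cover of $D_{\PP(\ft(w))}$.
\end{enumerate}
\end{theorem}

Thus the open cycles of the right tableau describe ordinary constituents, while those of the left tableau describe modular ones. The change of basis in (1) does not involve $q$, and after it the simple modules are obtained by deleting rows and columns. We also prove (1) for $Q=zq^s$ and $s\ge0$. Up to the symmetry $Q\mapsto-Q^{-1}$, this covers every non-semisimple Hecke algebra of type $B_n$ in which $q$ is not a root of unity.

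Section \ref{sec:hecke} sets up limits at $v=0$, in the spirit of M.~Geck's leading matrix coefficients \cite{Ge} and R.~Rouquier's description of families \cite{Ro}. Section \ref{sec:domino} identifies such a limit with domino insertion. In Section \ref{sec:lattices} we construct lattices by hyperbolic restriction and compute their Jantzen filtrations. The triangularity argument there adapts B.~Webster's cellular bases \cite{W2}. The use of the hard Lefschetz theorem follows the method of Bernstein-Lunts \cite{BL}, I.~Grojnowski, and Fujita-Hernandez \cite{FH}; see \cite{Ci,Dr,LL} for recent related work. Section \ref{sec:main} shows by a discriminant count that these lattices are the ones carried by cells, and proves both theorems.

\section{Unequal Parameter Hecke Algebras}\label{sec:hecke}

\subsection{Kazhdan-Lusztig Cells}
We treat two settings together. Let $\cA=\Z[v^{\pm1},z^{\pm1}]$, $q=v^a$ and $Q=z^\epsilon v^b$. The generators $T_i=T_{s_i}$ of $\cH=\cH_n$ satisfy
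\[
(T_0-Q)(T_0+Q^{-1})=0,\qquad(T_i-q)(T_i+q^{-1})=0\quad(i>0).
\]
In the \emph{ordinary case}, $z=1$. In the \emph{perturbed case}, $z$ is an indeterminate, $s\in\Z_{\ge0}$, and either $\epsilon=1$ and $r=s$, or $\epsilon=-1$ and $r=s-1\ge0$. We embed $K_0=\mathbb Q(z)$ in $\mathbb R$ and put $K=K_0(v)$.

The bar involution inverts $v$, $z$ and the $T_i$. Let $C_w$ be the bar-invariant element such that $C_w-T_w$ involves only $T_y$ with $y<w$ and lexicographically positive monomials $v^iz^j$. Cells and their modules are defined from this basis as in \cite{L1,BGIL}; the cell $\{1\}$ carries the unit representation.

For large $N$, the substitution
\begin{equation}\label{eq:sub}
(v,z)\longmapsto(v^N,v)
\end{equation}
turns the perturbed case into an ordinary case with the same $r$ and non-integral ratio. It sends $C_w$ to $C_w$, and keeps any prescribed finite set of non-zero rational functions non-zero. In particular it preserves cells.

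\subsection{Seminormal Representations}
Let $\la=(\la^+,\la^-)$ be a bipartition of $n$. The box $\beta$ in row $i$ and column $j$ of $\la^\pm$ has \emph{content} $y_\beta=\pm Q^{\pm1}q^{2(j-i)}$. Its \emph{exponent} is the $v$-degree $p_\beta=p(y_\beta)=\pm b+2a(j-i)$. Put $c_\la=\sum_\beta p_\beta$. Below, $\alpha$ runs over the addable boxes and $\rho$ over the removable boxes of a bipartition $\mu$. For any function $\phi$,
\begin{equation}\label{eq:boxes}
\sum_\alpha\phi(y_\alpha)-\sum_\rho\phi(y_\rho)=\phi(Q)+\phi(-Q^{-1})+\sum_{\beta\in\mu}\big(\phi(q^2y_\beta)+\phi(q^{-2}y_\beta)-2\phi(y_\beta)\big).
\end{equation}
In particular, $\prod y_\alpha=-\prod y_\rho$.

Put $X_1=T_0$ and $X_{k+1}=T_kX_kT_k$. Then $X_k$ is the standard basis element of the $k$th sign change. The algebra $\cH_K$ is split semisimple, and its simple modules $M_\la$ have bases indexed by the $n_\la$ standard bitableaux $\ft$ of shape $\la$, see \cite{AK}. Here $X_k$ acts on $\ft$ by the content $y_k$ of the $k$th box. The generator $T_k$ sends $\ft$ to
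\[
(q-q^{-1})\frac{y_{k+1}}{y_{k+1}-y_k}\,\ft
\]
plus a multiple of the tableau with $k$ and $k+1$ exchanged, if that is standard.

The corresponding primitive idempotents $\ve_\ft$ are polynomials in the $X_k$. They are fixed by the bar involution and by the anti-involution $T_w^\flat=T_{w^{-1}}$. Let $\ve_\la$ be their sum over the tableaux of shape $\la$, and $\ve_\bp$ their sum over the tableaux whose sequence of exponents $\bp(\ft)$ equals $\bp$. The idempotent $\ve_\bp$ is defined over any $\cA$-algebra in which differences of contents with different exponents are invertible, for instance over $\Z[z^{\pm1}]((v))$.

Write the trace $\tau(T_w)=\delta_{w,1}$ as $\sum\chi_\la/\mathsf s_\la$, where $\mathsf s_\la$ is the Schur element. We recall a well-known formula with its proof.

\begin{lemma}\label{lem:schur}
We have
\[
\pi_\alpha:=\frac{\mathsf s_\mu}{\mathsf s_{\mu+\alpha}}=\frac{\prod_\rho(y_\alpha-y_\rho)}{y_\alpha\prod_{\alpha'\ne\alpha}(y_\alpha-y_{\alpha'})},\qquad\overline{\mathsf s_\la}=\mathsf s_\la\prod_{\beta\in\la}y_\beta^{-2}.
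\]
\end{lemma}

\begin{proof}
Let $\mu$ have size $n-1$. The seminormal form gives
\begin{equation}\label{eq:diag}
\ve_\mu\ve_{\mu-\rho}T_{n-1}\ve_\mu=(q-q^{-1})\,\ve_\mu\ve_{\mu-\rho}\frac{X_n}{X_n-y_\rho}.
\end{equation}
The trace $\tau$ extends that of $\cH_{n-1}$ and kills $\cH_{n-1}X_n$ and $\cH_{n-1}T_{n-1}$. Hence $\sum\pi_\alpha=1$, $\sum\pi_\alpha y_\alpha=0$, and $\sum\pi_\alpha y_\alpha/(y_\alpha-y_\rho)=0$ for every $\rho$. These conditions force
\[
\sum_\alpha\frac{\pi_\alpha y_\alpha}{Y-y_\alpha}=\frac{\prod(Y-y_\rho)}{\prod(Y-y_\alpha)}.
\]
Taking residues gives the first formula. It implies $\overline{\pi_\alpha}=y_\alpha^2\pi_\alpha$, and hence the second.
\end{proof}

\subsection{Limits}
The $T_w$ are orthonormal for $(h,h')=\tau(h^\flat h')$. Extend scalars to $\mathbb R((v))$ and put
\[
\Lambda=\bigoplus_w\mathbb R[[v]]T_w=\{h\mid(h,h)\in\mathbb R[[v]]\},\qquad\Gamma=\Lambda/v\Lambda.
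\]
Sums of squares in $\mathbb R((v))$ are squares. So for $\fs,\ft$ of the same shape $\la$, the line $\ve_\fs\cH\ve_\ft$ contains a unit vector $g_{\fs\ft}$. We choose signs so that the $\mathsf s_\la^{-1/2}g_{\fs\ft}$ are matrix units. The $g_{\fs\ft}$ form an orthonormal basis of $\Lambda$.

An operator preserving $\Lambda$, such as an orthogonal projection, induces an operator on $\Gamma$, called its \emph{limit}. We write $h^\circ$ for the limit of right multiplication by $h$.

\begin{lemma}\label{lem:diagonal}
Left and right multiplication by a $\flat$-invariant idempotent of $\cH\otimes\Z[z^{\pm1}]((v))$ have limits that are diagonal in the basis $\{T_w\}$.
\end{lemma}

\begin{proof}
The limit is a symmetric idempotent matrix $(m_{yw})$ over $\Z[z^{\pm1}]$, so $m_{ww}=\sum_ym_{yw}^2$. Comparing extreme degrees in $z$ shows that the entries are integers. The same identity then forces $m_{yw}=0$ for $y\ne w$.
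\end{proof}

\section{Domino Tableaux}\label{sec:domino}

\subsection{Generalized Robinson-Schensted Algorithms}
A domino on the diagonals $j-i=c$ and $c+1$ has \emph{position} $c+\frac12$. The $2$-quotient identifies partitions of rank $r$ with bipartitions, as in \cite[\S4.1]{P1}. Adding the box $(i,j)$ to $\la^\pm$ corresponds to adding a domino in position $\pm(r+\frac12)+2(j-i)$. We thus identify standard domino tableaux with standard bitableaux. For $s\notin\Z$, positions and exponents are ordered in the same way.

We use the following recursive form of domino insertion \cite[\S3.2]{BGIL}. Let $\ft'$ be the right tableau of the signed permutation $w$ with its last letter deleted. Let $\fs'$ be the left tableau of $w$ with the letter $\pm n$ deleted. Then $\ft(w)$ and $\fs(w)$ extend $\ft'$ and $\fs'$. If the shapes of $\ft'$ and $\fs'$ differ, only one bipartition of $n$ contains both. If both are $\mu$, the new domino is:
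\begin{enumerate}
\item[(i)] horizontal in the first row, if $w_n=n$;
\item[(ii)] vertical in the first column, if $w_n=-n$;
\item[(iii)] otherwise, deleting both letters gives a shape $\mu-\rho$, and the new domino is horizontal in the row after $\rho$ if $\rho$ is horizontal, and vertical in the column after $\rho$ if $\rho$ is vertical.
\end{enumerate}

\begin{proposition}\label{prop:insertion}
If $s\notin\Z$, then $T_w\equiv\pm g_{\fs(w)\ft(w)}\pmod{v\Lambda}$.
\end{proposition}

\begin{proof}
We use induction on $n$. Multiplication by $T_x$, for a minimal coset representative $x$ of $W_{n-1}$, is an isometry on $\cH_{n-1}$. Applying this on both sides gives $T_w\equiv\ve_{\fs'}T_w\ve_{\ft'}$. If the two shapes differ, this element lies in the line spanned by $g_{\fs(w)\ft(w)}$, and we are done.

Suppose both shapes are $\mu$, and write $g_\alpha=g_{\fs'+\alpha,\ft'+\alpha}$. Then $g_{\fs'\ft'}=\sum\pm\pi_\alpha^{1/2}g_\alpha$. In cases (i) and (ii), $\pm T_w$ is congruent to $g_{\fs'\ft'}$ and to $g_{\fs'\ft'}X_n$ respectively. In case (iii), $T_w=T_xT_{n-1}T_{w''}T_{x'}$, where $w''\in W_{n-2}$ has shape $\mu-\rho$ and $x,x'$ are minimal coset representatives of $W_{n-2}$ in $W_{n-1}$. By induction we may replace $T_{w''}$ by $\ve_{\mu-\rho}T_{w''}$. Then \eqref{eq:diag} shows that $T_w$ is congruent to a multiple of
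\[
\sum_\alpha\pm\pi_\alpha^{1/2}\frac{y_\alpha}{y_\alpha-y_\rho}\,g_\alpha.
\]
Up to a scalar, cases (i) and (ii) are the limiting cases $p_\rho=+\infty$ and $p_\rho=-\infty$.

Put $m(x)=\#\{\alpha\mid p_\alpha>x\}-\#\{\rho'\text{ removable}\mid p_{\rho'}>x\}$. Addable and removable boxes interlace in each component, so $m(x)\in\{0,1,2\}$. By Lemma \ref{lem:schur}, the square of the coefficient of $g_\alpha$ has valuation $\phi(p_\alpha)$, where $\phi$ is continuous with slope $-m\le0$ to the left of $p_\rho$ and slope $2-m\ge0$ to the right.

The exponents of the addable and removable boxes cut the line into intervals. Exactly one interval ending at $p_\rho$ has $m\ne1$. The function $\phi$ is minimal exactly on its closure, and its other end is some $p_\alpha$. For this $\alpha$ we get $T_w\equiv\pm g_\alpha$.

The intervals with $m\ne1$ give a perfect matching of neighbors in the ordered set formed by these exponents and $\pm\infty$. So do the rules (i)--(iii). Indeed, the dominos in (i) and (ii) have extreme positions, and between the two dominos in (iii) the boundary of the diagram is straight, so no domino can be added or removed there. A finite chain has at most one perfect matching of neighbors, so the two rules agree.
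\end{proof}

\begin{corollary}\label{cor:limit}
In all cases, $\ve_\bp^\circ$ is the coordinate projection onto the $T_w$ with $\bp(\ft(w))=\bp$. The same holds for left multiplication, with $\fs(w)$ in place of $\ft(w)$.
\end{corollary}

\begin{proof}
For $s\notin\Z$ this follows from the proposition. In the perturbed case the limit is a coordinate projection by Lemma \ref{lem:diagonal}, and \eqref{eq:sub} identifies it. Since the matrix entries lie in $\Z[z^{\pm1}][[v]]$, we may then take $\epsilon=-1$ and set $z=1$.
\end{proof}

\subsection{Constructible Representations}\label{sec:constructible}
Let $s\in\Z_{\ge0}$. The \emph{symbol} of $\la$ has two rows of beads,
\[
B^\pm=\{\pm s+2(\la_i^\pm-i)+1\mid i\ge1\}.
\]
Adding a box of exponent $aj$ moves a bead from $j-1$ to $j+1$. A \emph{family} consists of the bipartitions with a given multiset of beads, or equivalently of exponents. It has $2d+s$ \emph{singles}, that is, positions occupied once, for some $d\ge0$.

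Join $2d$ of the singles in pairs by non-crossing arcs, leaving no unpaired single under an arc. The associated \emph{constructible set} $\PP$ consists of the $2^d$ members of the family in which each arc has one end in each row and the unpaired singles lie in $B^+$. Write $[\PP]=\sum_{\la\in\PP}[\la]$. We need three known facts.

\begin{enumerate}
\item[(C1)] In the ordinary case, $\mathsf s_\la=2^dv^{-2\mathbf a}+$ higher terms, where $\mathbf a$ depends only on the family \cite[22.14]{L1}.
\item[(C2)] If $r=s-1$, the shapes obtained by moving a tableau through sets of non-core open cycles form a constructible set \cite{P2}.
\item[(C3)] Over any field in which $Q^2=-q^{2s}$ and $q$ is not a root of unity, the columns of the decomposition matrix are the vectors $[\PP]$, and they are linearly independent. See \cite{Ar,LM} for characteristic zero, and \cite{BS}, \cite[Appendix B]{HM} in general.
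\end{enumerate}
Fact (C3) defines the labelling $D_\PP$. By Brauer reciprocity, the projective cover of $D_\PP$ has character $[\PP]$.

Let $\mathsf F_j$ be the operator that adds a box of exponent $aj$ in all possible ways. The next lemma is the Temperley-Lieb calculus of \cite{BS}.

\begin{lemma}\label{lem:arcs}
If $\PP'$ is constructible, then $\mathsf F_j[\PP']$ is $0$, $[\PP]$ or $2[\PP]$ with $\PP$ constructible. In the last case, $[\PP']=\mathsf F_j[\PP'']$ with $\PP''$ constructible.
\end{lemma}

\begin{proof}
Consider the numbers of beads at $j-1$ and $j+1$. For $(1,0)$ and $(2,1)$, a single is displaced. For $(2,0)$, an arc is created. For $(1,1)$, the two singles disappear and only the terms in which they lay in different rows survive. This gives $0$ if both were unpaired. It frees the partner if exactly one was paired, and joins the partners if they lay on different arcs. It gives a factor $2$ if they were joined to each other, and such an arc can be created from $(2,0)$. All other cases give $0$.
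\end{proof}

It follows that the shapes of the tableaux with exponent sequence $\bp(\ft)$ form a constructible set. For $r=s-1$ this set is $\PP(\ft)$. Indeed, $\bp(\ft)/a$ lists the diagonals of the fixed squares of $\ft$, which moving through does not change. So the set contains $\PP(\ft)$, and by (C2) both have $2^d$ elements. For $r=s$, we take this description as the definition of $\PP(\ft)$.

\section{Lattices in Irreducible Modules}\label{sec:lattices}

\subsection{The Fock Space}\label{sec:fock}
Fix $\xi$, put $\zeta=\xi^{2a}$, and write $v=\xi e^u$, so that $\cO=\C[[u]]$. The \emph{residue} of a monomial $y$ is its value at $v=\xi$. Let $\delta(y,y')=1$ if $y$ and $y'$ have the same residue and $p(y)<p(y')$, and let $\delta(y,y')=0$ otherwise. Put
\[
\deg(\mu,\alpha)=\sum_{\alpha'}\delta(y_\alpha,y_{\alpha'})-\sum_\rho\delta(y_\alpha,y_\rho),
\]
and let $\deg\ft$ be the sum of these numbers over the $n$ steps of $\ft$.

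Suppose $\zeta\ne1$. The operators $F_i\mu=\sum t^{\deg(\mu,\alpha)}(\mu+\alpha)$, summed over the $\alpha$ of residue $i$, define a Fock space for the quantum group of the graph joining $i$ to $\zeta i$. If $\zeta$ has finite order, $z=1$, and $-\xi^{2b}$ is a power of $\zeta$, this is the level two Fock space \cite{Ug} of charge $(j,0)$, where $j$ is the largest integer less than $s$ with $\zeta^j=-\xi^{2b}$. If the two components have no residue in common, it is a product of two level one spaces. Theorem \ref{thm:A}(2) refers to the canonical basis $\{\sum_\la d_{\la D}(t)\la\}$ of the submodule generated by the empty bipartition.

Suppose $z=1$, $\zeta=1$ and $\xi^{2b}=-1$. We will index the simple modules by partitions $\nu$ of $n$ so that, for every composition $\gamma$ of $n$,
\begin{equation}\label{eq:spin}
\sum_\nu K_{\nu'\gamma}\,d_{\la\nu}(t)=\sum_\ft t^{\#\{\text{vertical dominos of }\ft\}}.
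\end{equation}
Here $K_{\nu'\gamma}$ is a Kostka number, and $\ft$ runs over the tableaux of shape $\la$ whose exponents decrease along each block of $\gamma$. These equations determine the $d_{\la\nu}$.

If $z=1$, $\zeta=1$ and $\xi^{2b}\ne-1$, then no Schur element vanishes, by Lemma \ref{lem:schur}, and $\cH_\xi$ is semisimple.

\begin{theorem}\label{thm:lattices}
There are $\cH_\cO$-lattices $S_\la$ and $S'_\la$ in $M_\la\otimes\C((u))$ with the following properties.
\begin{enumerate}
\item The index $[S'_\la:S_\la]$, defined as the valuation of the determinant of a change of basis, is $\sum_\ft\deg\ft$.
\item Every element of $\Hom_\cO(S'_\la,S_\la)$ is induced by an element of $\cH_\cO$ which kills all $M_\mu$ with $\mu\ne\la$ and $c_\mu\ge c_\la$.
\item The images of the $S_\la\cap u^kS'_\la$ filter $S_\la/uS_\la$ with semisimple layers. In cases \textup{(2)} and \textup{(3)} of Theorem \ref{thm:A}, the graded multiplicities are the $d_{\la D}(t)$.
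\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Quiver Sheaves}
Let $V=\bigoplus V_i$ be an $n$-dimensional space graded by residues, and let $E=\{x\in\End V\mid xV_i\subset V_{i/\zeta}\}$. The group $G=\prod GL(V_i)\times\mathbb G_m$ acts on $E$ by $(g,c)x=c^{-2a}gxg^{-1}$. We identify $u$ with the class of the standard character of $\mathbb G_m$.

For an ordering $\bi$ of the residues, let $\mathcal F_\bi$ be the variety of pairs $(V^\bullet,x)$, where $V^\bullet$ is a graded complete flag, $V^k/V^{k-1}$ has residue $i_k$, and $xV^k\subset V^{k-1}$. Put $x_k=-c_1(V^k/V^{k-1})$. Let $\cL_\bi$ be the direct image on $E$ of $\C[\dim\mathcal F_\bi]$, let $\cL=\bigoplus\cL_\bi$, and let $A=\Ext_G^*(\cL,\cL)$. The following facts are standard.

\begin{enumerate}
\item[(G1)] The $\cL_\bi$ are self-dual, and $\cL=\bigoplus D_P\otimes P$, where the $P$ are intersection complexes of nilpotent orbit closures. The $D_P$ are the simple graded $A$-modules. Equivariant extensions of odd degree between the unshifted direct images vanish. See \cite[Ch.~8]{CG} and \cite{VV}.
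\item[(G2)] The completion of $A$ is isomorphic to the affine Hecke algebra generated by $T_1,\dots,T_{n-1}$ and the $X_k^{\pm1}$, completed at the central character given by $\xi$ and the residues of $V$. On $\cL_\bi$, the element $X_k$ acts as $i_ke^{x_k}$. See \cite{VV,W3} and \cite{W1}, and \cite{L3} for $\zeta=1$.
\item[(G3)] If $\zeta\ne1$, then $[\cL_\bi]\mapsto F_{i_n}\cdots F_{i_1}$ identifies the span of the classes $[P]$, with the shift acting as $t^{\pm1}$, with a weight space of the negative part of the quantum group. The $[P]$ become its canonical basis. Their non-zero images in an integrable highest weight module form the canonical basis of that module \cite[Ch.~13--14]{L2}.
\end{enumerate}

To fix conventions, the isomorphism (G2) compares polynomial representations in which
\[
T_k=q+\frac{q^{-1}X_{k+1}-qX_k}{X_{k+1}-X_k}(s_k-1).
\]
The numerator is a unit multiple of the Euler class $x_{k+1}-x_k-2au$ if $i_{k+1}=\zeta i_k$, and a unit otherwise. By (G2), the completion of $A$ maps onto the direct factor of $\cH_\cO$ with the given residues.

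\subsection{Hyperbolic Restriction}
Let $\la$ have the same residues as $V$, and index a graded basis of $V$ by its boxes. The cocharacter $c\mapsto(\operatorname{diag}(c^{-p_\beta}),c)$ splits $E=E^-\oplus E^0\oplus E^+$ according to the sign of the weight, and likewise $\mathfrak g=\operatorname{Lie}G$. Let $G^0$ be its centralizer.

The pair $(G^0,E^0)$ is the analogue of $(G,E)$ for the grading of $V$ by contents, that is, for generic $\xi$. It has sheaves $\cL^0_\by$ indexed by orderings $\by$ of the contents. By (G1) and (G2), the generic specialization of $M_\la$ corresponds to a simple perverse sheaf $P_\la$ on $E^0$. It occurs in $\cL^0_\by$ only if $\by$ is the content sequence of a standard tableau of shape $\la$. In that case it occurs once, and without shift by self-duality.

Let $Z\subset E$ be locally closed and stable under the cocharacter. For an equivariant complex $\mathcal G$, take its $!$-restriction to $Z$, push it forward along $[Z/\mathbb G_m]\to E^0$, and let $\HH_Z(\mathcal G)$ be the sum of the perverse cohomology sheaves. This graded object carries an action of $u$. It is bounded if $Z\cap E^0=\varnothing$, because stabilizers are then finite. Hence $\HH^\pm:=\HH_{E^0\oplus E^\pm}$ maps isomorphically to $\HH_E$ in large degrees. Put
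\[
\Phi_\la^\pm(\mathcal G)=\Hom(P_\la,\HH^\pm(\mathcal G)).
\]
After inverting $u$, these two functors become the same functor $\Phi_\la$. We also write $\Res^\pm$ for $!$-restriction to $E^0\oplus E^\pm$ followed by direct image to $E^0$, with values in $G^0$-equivariant complexes.

We need a variant of $\mathcal F_\bi$. Given real numbers $\eta_1<\dots<\eta_n$, distinct modulo $\Z$, replace the condition on $x$ by $xV^k\subset V^j$, where $j=\#\{l\mid\eta_l<\eta_k-2a\}$. Let $\cL_{\bi,\eta}$ be the resulting direct image. If the $\eta_k$ are widely spaced, it is $\cL_\bi$.

\begin{lemma}\label{lem:split}
We have
\[
\Res^\pm\cL_{\bi,\eta}\cong\bigoplus_\by\cL^0_{\by'}[\pm(n_\by^+-n_\by^-)].
\]
Here $\by$ runs over the orderings of the contents of $\la$ with residues $\bi$, and $\by'$ is $\by$ rearranged by increasing $\eta_k-p(y_k)$. The numbers $n_\by^\pm$ count the positive and negative normal weights along the corresponding fixed component. The $x_k$ act diagonalizably on $\Phi_\la(\cL_{\bi,\eta})$, with one eigenline of weight $(p(y_k)u)_k$ for each $\by$ such that $\by'$ comes from a standard tableau.
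\end{lemma}

\begin{proof}
The fixed flags are those graded by contents, so the fixed components are indexed by the $\by$. If $y_j=y_k$, then $j<k$ means $\eta_j-p(y_j)<\eta_k-p(y_k)$. If $q^2y_j=y_k$, then $\eta_j<\eta_k-2a$ means the same. So the component is $\mathcal F^0_{\by'}$.

The preimage of $E^0\oplus E^\pm$ is filtered by Bia\l ynicki-Birula strata. These are affine bundles over the fixed components, of codimension $n_\by^\mp$. This gives a filtration with the stated terms, and it splits by the parity statement in (G1). The $x_k$ preserve the filtration. A term on which $\Phi_\la$ is non-zero has rank one, and $x_k$ acts on it by $p(y_k)u$. Different $\by$ give different weights, since residue and exponent together determine a content.
\end{proof}

In particular, $\Phi_\la(\cL)\otimes\C((u))$ is a module for the affine Hecke algebra on which the $X_k$ act diagonalizably with the weights of $M_\la$. So it is an $\cH$-module, isomorphic to $M_\la\otimes\C((u))$. Put
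\[
l_\la=\sum_\beta\big(\delta(y_\beta,Q)+\delta(y_\beta,-Q^{-1})\big),\quad h_\la=\dim E^+-\dim\mathfrak g^+,\quad k_\la=l_\la+h_\la,
\]
and define
\[
S_\la=\Phi_\la^+(\cL)\otimes\cO,\qquad S'_\la=u^{-k_\la}\Phi_\la^-(\cL)\otimes\cO.
\]

\begin{proof}[Proof of Theorem \ref{thm:lattices}(1)]
Let $\ft$ have content sequence $\by$. Counting weights and using \eqref{eq:boxes}, we find
\begin{align*}
n_\by^--n_\by^+&=\sum_{j<k}\big(\delta(y_j,y_k)-\delta(y_k,y_j)+\delta(y_k,q^2y_j)-\delta(q^2y_j,y_k)\big),\\
h_\la&=\sum_{j\ne k}\big(\delta(q^2y_j,y_k)-\delta(y_j,y_k)\big),\\
\deg\ft&=l_\la+\sum_{j<k}\big(\delta(y_k,q^2y_j)+\delta(q^2y_k,y_j)-2\delta(y_k,y_j)\big).
\end{align*}
Therefore
\begin{equation}\label{eq:degree}
n_\by^--n_\by^+=\deg\ft-k_\la.
\end{equation}
So $S_\la$ and $S'_\la$ have homogeneous bases in degrees $\deg\ft-k_\la$ and $-\deg\ft-k_\la$. Since $u$ has degree $2$, the index is $\sum\deg\ft$.
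\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}(2)]
Fix a tableau $\ft$ of shape $\la$ with content sequence $\by$, and put $B=\cL^0_\by$. Order the boxes by increasing $\eta_\beta=p_\beta+\ft(\beta)/(n+1)$. Let $Y$ be the corresponding $\cL_{\bi,\eta}$, with its classes $x_\beta$. Its variety is induced from $\mathcal F^0_\by\times E^+$ along the parabolic subgroup with Lie algebra $\mathfrak g^0\oplus\mathfrak g^+$. By Braden's theorem \cite{Br}, $\Res^-$ is also $*$-restriction to $E^0\oplus E^+$ followed by $!$-direct image. Adjunction therefore gives
\[
\Ext_G^j(Y,\mathcal G)=\Ext_{G^0}^{j-h_\la}(B,\Res^+\mathcal G),\qquad\Ext_G^j(\mathcal G,Y)=\Ext_{G^0}^{j-h_\la}(\Res^-\mathcal G,B).
\]
Since $P_\la$ occurs once in $B$, the identity of $Y$ yields a vector $m_0\in\Phi_\la^+(Y)$ and a linear form $m_0^*$ on $\Phi_\la^-(Y)$, both of degree $-h_\la$. By naturality, both have weight $(p_\beta u)_\beta$.

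The complexes $\Res^\pm\cL$ are semisimple. So every homogeneous $m\in\Phi_\la^+(\cL)$ comes from a morphism out of $B$, and equals $\phi m_0$ for some $\phi\in\Ext^*(Y,\cL)$. Likewise every homogeneous linear form $m^*$ on $\Phi_\la^-(\cL)$ equals $m_0^*\psi$ for some $\psi\in\Ext^*(\cL,Y)$. In particular $m_0$ and $m_0^*$ are non-zero.

Consider the following endomorphism of $Y$, of degree $2l_\la$:
\[
\theta=\prod_{\beta\in\la}\ \prod_{y\in\{Q,-Q^{-1}\}}(x_\beta-p(y)u)^{\delta(y_\beta,y)}.
\]
By Lemma \ref{lem:split}, an eigenline of $\Phi_\mu(Y)$ gives a residue-preserving bijection $\sigma$ from the boxes of $\la$ to those of $\mu$. On this line $x_\beta$ acts by $p_{\sigma\beta}u$. The function
\[
\sigma\beta\longmapsto p_\beta-p_{\sigma\beta}=\lfloor\eta_\beta-p_{\sigma\beta}\rfloor
\]
increases weakly along the rows and columns of $\mu$. If $\theta$ is non-zero on the line, this function is non-negative at the first box of each component of $\mu$, and hence everywhere. Then $c_\mu\le c_\la$. Equality forces $\sigma$ to preserve contents, so that $\mu=\la$ and the line is spanned by $m_0$.

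Thus $\theta$ kills $\Phi_\mu(Y)$ if $\mu\ne\la$ and $c_\mu\ge c_\la$. It does not kill $m_0$. Comparing degrees, it acts on $\Phi_\la(Y)$ as a non-zero constant times $u^{k_\la}m_0\otimes m_0^*$. So $\phi\theta\psi\in A$ kills the required $M_\mu$ and acts on $M_\la$ as a non-zero constant times $u^{k_\la}m\otimes m^*$. These operators span $\Hom_\cO(S'_\la,S_\la)$.
\end{proof}

\subsection{A Lefschetz Property}
Our cocharacter has weights of both signs on $E$, so the usual local Lefschetz theorem does not apply directly. We compensate by adding many positive weights.

\begin{lemma}\label{lem:lefschetz}
Let $P$ be a simple perverse sheaf occurring in $\cL$. Then $\Phi_\la^+(P)$ has a homogeneous basis $(m_i)$ such that $(u^{-\deg m_i}m_i)$ is a basis of $\Phi_\la^-(P)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, the objects $\HH^\pm(P)$ are semisimple in each degree and free over $\C[u]$. Let $E'=E\oplus\C^N$, with weight one on $\C^N$, and let $P'$ be the pull-back of $P$. Put
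\[
U=E'\setminus(E^0\oplus E^-),\qquad Z=U\cap(E^0\oplus E^+\oplus\C^N).
\]
Homotopy invariance and the Thom isomorphism give a commutative diagram with exact rows:
\[
\begin{array}{ccccc}
\HH_{E^0}(P)&\xrightarrow{\ u^N\ }&\HH^+(P)&\longrightarrow&\HH_Z(P')\\
\downarrow&&\downarrow&&\downarrow\\
\HH^-(P)&\xrightarrow{\ u^N\ }&\HH_E(P)&\longrightarrow&\HH_U(P').
\end{array}
\]
Take $N$ large. The middle vertical map is injective, and its image contains that of $u^N\HH^-(P)$. So the image of $\HH^+(P)$ in $\HH_U(P')$ is $\HH^+(P)/u^N\HH^-(P)$. Moreover, $\HH^+(P)\to\HH_Z(P')$ is onto in each degree $j\le N-1$, because its cokernel embeds in the degree $j+1-2N$ part of $\HH_{E^0}(P)$.

Let $\mathfrak X=E'/\!/\mathbb G_m$, with its inclusion $\iota:E^0\to\mathfrak X$ and its affine projection $\varpi:\mathfrak X\to E^0$. The map $U/\mathbb G_m\to\mathfrak X$ is projective and is an isomorphism away from $E^0$. The preimage of $E^0$ is $Z/\mathbb G_m$, and a non-zero multiple of $u$ is a relatively ample class. The complex $P'[N-1]$ descends to an intersection complex on $U/\mathbb G_m$, see \cite[\S9]{BL}.

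By the decomposition theorem \cite{BBD}, the direct image of $P'$ on $\mathfrak X$ is $\mathcal K_0\oplus\mathcal K_1$. Here $\mathcal K_0$ is supported on $E^0$, while $\mathcal K_1[N-1]$ is a semisimple perverse sheaf with no summand supported there. Now $\iota^!\mathcal K_1$ lies in perverse degrees $\ge N$, and by Artin vanishing $\varpi_*\mathcal K_1$ lies in perverse degrees $\le N-1$. So the image of $\HH_Z(P')\to\HH_U(P')$ is $\bigoplus_j{}^pH^j(\mathcal K_0)$.

By the relative hard Lefschetz theorem, $u^j$ maps the degree $N-1-j$ part of this image isomorphically onto the degree $N-1+j$ part. In particular the image is generated in degrees $\le N-1$, so it equals $\HH^+(P)/u^N\HH^-(P)$.

Choose a homogeneous basis $(m_i)$ of $\Phi_\la^+(P)$ and integers $j_i$ such that $(u^{-j_i}m_i)$ is a basis of $\Phi_\la^-(P)$. In the quotient, $m_i$ generates a string centered in degree $\deg m_i+N-j_i-1$. This center must be $N-1$, so $j_i=\deg m_i$.
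\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}(3)]
We have $\Phi_\la^\pm(\cL)=\bigoplus D_P\otimes\Phi_\la^\pm(P)$. By the lemma, the $k$th step of the filtration is spanned by the $D_P\otimes m_i$ with $\deg m_i+k_\la\ge k$. In
\[
A=\bigoplus\Hom(D_P,D_{P'})\otimes\Ext^j(P,P'),
\]
the terms with $j>0$ kill the layers, and the remaining terms form $\prod\End(D_P)$. So the layers are semisimple, and the graded multiplicity of $D_P$ is $t^{k_\la}$ times the graded rank of $\Phi_\la^+(P)$.

This quantity is additive in $P$. By \eqref{eq:degree}, its value on $\cL_\bi$ is $\sum t^{\deg\ft}$, summed over the tableaux of shape $\la$ with residues $\bi$. For $\zeta\ne1$ this is the coefficient of $\la$ in $F_{i_n}\cdots F_{i_1}\varnothing$, and (G3) gives the assertion.

In case (3), all residues agree and $E=\mathfrak{gl}_n$. The number $\deg(\mu,\alpha)$ is the value just to the right of $p_\alpha$ of the function $m$ in the proof of Proposition \ref{prop:insertion}. It is $0$ if $\alpha$ is matched with its right neighbor, that is, if its domino is horizontal, and $1$ otherwise. So $\deg\ft$ counts vertical dominos.

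Index the $P_\nu$ by Jordan type. The cotangent bundle of the variety of flags of type $\gamma$ has direct image $\bigoplus P_\nu^{\oplus K_{\nu'\gamma}}$, see \cite{BM}. Apply the proof of Lemma \ref{lem:split} to this bundle. Its fixed components correspond to the $\by$ whose exponents decrease weakly along each block. A component with a repeated content in a block contributes nothing, since otherwise $P_\la$ would occur at least twice in $\cL^0_\by$. Every other component is $\mathcal F^0_\by$. It has the same $n^--n^+$ as for complete flags, because each pair of indices in a block removes one positive and one negative weight. This proves \eqref{eq:spin}.
\end{proof}

\section{Modular Structure and Standard Domino Tableaux}\label{sec:main}

We now bring in the Kazhdan-Lusztig basis. Let $c(w)=c_\la$, where $\la$ is the shape of $\ft(w)$. Let $I_c$ be the intersection of $\cH\otimes K_0[v^{\pm1}]$ with $\bigoplus_{c_\la\le c}\ve_\la\cH_K$.

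\begin{proposition}\label{prop:ideals}
The ideal $I_c$ has basis $\{C_w\mid c(w)\le c\}$. For every $\xi$, its action on the $M_\la$ gives
\[
(I_c/I_{c-1})\otimes\cO=\bigoplus_{c_\la=c}\Hom_\cO(S'_\la,S_\la).
\]
\end{proposition}

\begin{proof}
Let $\omega$ be the exterior product of a basis of $I_c$. Let $d_-\le d_+$ be the extreme $v$-degrees of its coordinates with respect to the $C_w$. Put $\Delta=(\omega,\omega)$ and $\Sigma=\sum_{c_\la\le c}n_\la^2c_\la$. We count the zeros of $\Delta$ in $\C^\times$ in two ways.

The $C_w$ form a basis of $\Lambda$, so $\Delta$ has lowest degree $2d_-$ and $(\bar\omega,\bar\omega)$ has lowest degree $-2d_+$. The characters $\chi_\la$ commute with the bar involution. By Lemma \ref{lem:schur}, $\bar\Delta$ is therefore a constant times $v^{2\Sigma}(\bar\omega,\bar\omega)$. So $\Delta$ has highest degree $2d_+-2\Sigma$, and it has $2(d_+-d_-)-2\Sigma$ zeros.

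Now fix $\xi$. Lifting bases of the $\Hom_\cO(S'_\la,S_\la)$ by Theorem \ref{thm:lattices}(2) gives a lattice $I'\subset I_c\otimes\cO$. By triangularity, it has the same discriminant as their direct sum. The forms $\tau(h^\flat h')$ and $\tau(hh')$ have the same discriminant up to sign. So
\begin{equation}\label{eq:count}
\operatorname{ord}_\xi\Delta\le\sum_{c_\la\le c}\big(2n_\la[S'_\la:S_\la]-n_\la^2\operatorname{ord}_\xi\mathsf s_\la\big)=\sum_{c_\la\le c}n_\la\sum_\ft\big(2\deg\ft-\operatorname{ord}_\xi\mathsf s_\la\big),
\end{equation}
with equality only if $I'=I_c\otimes\cO$.

Two different contents $y,y'$ agree at exactly $|p(y)-p(y')|$ points $\xi$, each time to first order. Use Lemma \ref{lem:schur} and sum over all $\xi$. The step $(\mu,\alpha)$ of $\ft$ then contributes to $2\deg\ft-\operatorname{ord}_\xi\mathsf s_\la$ a total of
\[
\sum_{\alpha'}(p_{\alpha'}-p_\alpha)-\sum_\rho(p_\rho-p_\alpha)=-2p_\alpha,
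\]
by \eqref{eq:boxes}. So $\Delta$ has at most $-2\Sigma$ zeros. It follows that $d_+=d_-$ and that \eqref{eq:count} is always an equality. The latter gives the second assertion.

Since $d_+=d_-$, the ideal $I_c$ is spanned by $K_0$-linear combinations of the $C_w$. It is therefore determined by its image in $\Gamma$. By Corollary \ref{cor:limit}, this image is spanned by the $T_w$ with $c(w)\le c$. This proves the first assertion in the ordinary case. The perturbed case follows from \eqref{eq:sub}, since the bipartitions with $c_\la\le c$ remain an initial segment for the new function $c$.
\end{proof}

Let $\gr\cH$ be the graded bimodule associated with the filtration of $\cH$ by these ideals. It is free over $\cA$ on the $C_w$. We embed it in $\cH_K$ by projecting $C_w$ to the components with $c_\la=c(w)$. This does not change $C_w$ modulo $v\Lambda$. Over any ring over which the $\ve_\bp$ are defined, it identifies $\gr\cH$ with $\cH$. Call an operator on $\gr\cH$ \emph{constant} if its matrix has entries in $K_0$.

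\begin{proposition}\label{prop:constant}
The algebra $\cE$ of left multiplications on $\gr\cH_K$ is spanned by its subalgebra $\cE_0$ of constant operators. The $\ve_\la$ act by constant operators.
\end{proposition}

\begin{proof}
Write $\gr\cH_K=\bigoplus M_\la\otimes M_\la^*$. Define a projection $\Theta:\End(\gr\cH_K)\to\cE$ by taking the diagonal blocks and applying the normalized trace over each $M_\la^*$. At every $\xi$, the lattice $\gr\cH$ is a direct sum of tensor products of lattices, by Proposition \ref{prop:ideals}. The same holds at $v=0$, by the basis $g_{\fs\ft}$. So the matrices of $\Theta$ and of the $\ve_\la$ have no poles in $\C$. They are bar-invariant, so they have no pole at infinity either. Hence they are constant.
\end{proof}

In particular, limits of elements of $\cE$ lie in $\cE_0$. Every limit $h^\circ$ commutes with $\cE_0$, and so defines an endomorphism of the left module $\gr\cH_K$.

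\begin{corollary}\label{cor:cells}
In the ordinary case, $\gr\cH=\bigoplus_\fC[\fC]$ as a left module, and likewise on the right. If $h\in\cH_K$ is an idempotent such that $h^\circ$ is a coordinate projection, then the support of $h^\circ$ is a union of left cells with the same total character as $\cH_Kh$. If $s\notin\N$, the left cells are the fibers of $w\mapsto\ft(w)$, and \eqref{eq:piet} holds.
\end{corollary}

\begin{proof}
A set of basis vectors spans a submodule exactly when its span is $\cE_0$-stable. Since $\cE$ is closed under adjoints, $\cE_0$ is closed under transposition. So the complementary set also spans a submodule, which proves the first claim. For the second, note that right multiplication by $\ve_\la h$ and its limit are idempotents with the same trace. For the third, take $h=\ve_\ft$ and use Proposition \ref{prop:insertion}.
\end{proof}

Now let $s\in\N$ and $z=1$. The $\ve_\bp$ are defined over the localization $\cA_{(2)}$, so each $[\fC]$ is projective over $\cH\otimes\cA_{(2)}$. By (C3), its character is a sum of constructible characters. By Corollaries \ref{cor:limit} and \ref{cor:cells}, its constituents lie in $\PP(\ft(w))$ for $w\in\fC$. So it is a positive multiple of $[\PP(\ft(w))]$. We must show that the multiple is one.

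\begin{lemma}\label{lem:signed}
If two left cells have the same character $[\PP]$, then some isomorphism of their modules sends basis vectors to basis vectors up to sign.
\end{lemma}

\begin{proof}
Let $\ve$ be the central idempotent of the family of $\PP$. By (C1), $h\mapsto(v^{\mathbf a}h)^\circ$ is an isometry from $\ve\Gamma$ onto the commutant of $\cE_0$ in $\End(\ve\Gamma)$, with norm
\[
\|\phi\|^2=2^{-d}\sum_\la\operatorname{tr}(\ve_\la\phi^T\phi)/n_\la.
\]
Its inverse is evaluation at the class of $v^{-\mathbf a}\ve$. Both maps preserve integrality, because $\ve$ is defined over $\Z((v))$. So the lattice of integer matrices in the commutant has an orthonormal basis. The same is true of its orthogonal summand consisting of the maps from the first cell to the second.

This summand spans all homomorphisms over $\cA_{(2)}$. Modulo $2$, the two modules are isomorphic indecomposable projectives, and their endomorphism ring is local. So some basis element $\phi$ is invertible modulo $2$. Then $\phi^T\phi$ acts on each of the $2^d$ constituents by a positive integer. Since $\|\phi\|=1$, these integers sum to $2^d$, so they all equal one. Thus $\phi$ is an orthogonal integer matrix.
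\end{proof}

\begin{proposition}\label{prop:integer}
Formula \eqref{eq:piet} holds for $s\in\N$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $R$ be the set of minimal representatives of $W_n/W_{n-1}$. For a left cell $\fC'$ of $W_{n-1}$, let $Z(\fC',j)$ be the set of $w\in R\fC'$ such that the last exponent of $\ft(w)$ is $aj$.

The projection of $\gr\cH_{n-1}$ onto $[\fC']$ is right multiplication by an idempotent $\ve_{\fC'}$. Let $\ve_{k,j}$ be the spectral idempotent of $X_k$ for the exponent $aj$. Since $\cH_n=\bigoplus_{x\in R}T_x\cH_{n-1}$, the limit $(\ve_{\fC'}\ve_{n,j})^\circ$ is the coordinate projection onto $Z(\fC',j)$. So this set is a union of left cells with character $\mathsf F_j[\PP']$, where $[\PP']$ is the character of $\fC'$. By Lemma \ref{lem:arcs}, it suffices to show that it is not a single cell when this character is $2[\PP]$.

In that case $[\PP']=\mathsf F_j[\PP'']$. Every indecomposable projective occurs in the regular module, so by induction some left cell $\fC''$ of $W_{n-2}$ has character $[\PP'']$. Then $\fC'_1=Z(\fC'',j)$ is a left cell with character $[\PP']$. The isomorphism $[\fC']\to[\fC'_1]$ of Lemma \ref{lem:signed} is right multiplication by an element of $\cH_{n-1}\otimes K$. Its limit in rank $n$ is a module map which gives a signed bijection from $Z(\fC',j)$ to $Z(\fC'_1,j)$. So we may assume that $\fC'=\fC'_1$.

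The set is now the support of $(\ve_{\fC''}\ve_{n-1,j}\ve_{n,j})^\circ$. This idempotent commutes with $T_{n-1}$. On its image the last two contents are opposite, so $T_{n-1}$ takes both of its eigenvalues there. By Lemma \ref{lem:diagonal}, the limit of $(T_{n-1}+q^{-1})/(q+q^{-1})$ splits the set into two non-empty unions of left cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:ideals} and Corollary \ref{cor:cells}, $[\fC]_\cO$ is a direct summand of $\bigoplus S_\la^{\oplus n_\la}$. We have now proved \eqref{eq:piet}, so the Krull-Schmidt theorem gives
\[
[\fC]_\cO\cong\bigoplus_{\la\in\PP(\ft(w))}S_\la.
\]
Let $c=c(w)$. If $C_y\in I_c$ acts non-trivially on $[\fC]$, then $c(y)=c$ and some element of $\fC$ lies below $y$ in the right preorder. By Corollary \ref{cor:cells}, the two lie in the same right cell. So the span of the two-sided cell of $\fC$ acts in the same way as $I_c$, namely through $\bigoplus\Hom_\cO(S'_\la,S_\la)$.

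The Jantzen filtration is therefore induced by $\bigoplus(S_\la\cap u^kS'_\la)$, and Theorem \ref{thm:lattices}(3) applies. If $\cH_\xi$ is semisimple, then $I_c\otimes\cO$ is a direct factor of $\cH_\cO$ and the filtration is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (2) follows from the projectivity of $[\fC]$ at the prime $2$, Proposition \ref{prop:integer}, and (C3).

For (1), work in the perturbed case, with either sign $\epsilon$. By \eqref{eq:sub} and Corollary \ref{cor:cells}, $[\fC]_K\cong M_\la$ for some $\la$. Let $\Pi_\bp\in\cE_0$ be the limit of left multiplication by $\ve_\bp$ on $\gr\cH$. These operators are orthogonal idempotents with sum one.

On $\cH$ itself, the corresponding limit is diagonal in the $T_w$, by Corollary \ref{cor:limit}. At $v=0$ we have $C_w\in T_w+\sum_{y<w}z\Z[z]T_y$. So in the basis $\{C_w\}$ this limit is triangular for the Bruhat order, with the same diagonal and with off-diagonal entries in $z\Z[z]$. The matrices of $\Pi_\bp$ on $\gr\cH$ and on $[\fC]$ consist of diagonal blocks of this matrix. Hence the vectors
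\[
f_x=\Pi_{\bp(\fs(x))}\,e_x
\]
form a basis of the required shape, and $\Pi_\bp[\fC]$ is spanned by the $f_x$ with $\bp(\fs(x))=\bp$.

Let $\mathcal R$ be the localization of $\cA$ at the kernel of the specialization. A content of exponent $p$ specializes to $z^\epsilon v^p$, and $v$ is not sent to a root of unity. So the $\ve_\bp$ are defined over $\mathcal R$, and $\gr\cH_{\mathcal R}$ is the regular bimodule. The operator $\Pi_\bp$ preserves it and commutes with right multiplication. It is therefore left multiplication by an idempotent $\ve'_\bp\in\cH_{\mathcal R}$.

Comparing traces shows that $\ve'_\bp$ has the same rank as $\ve_\bp$ on every $M_\mu$. For $\bp=\bp(\fs)$, Lemma \ref{lem:arcs} then shows that the character of $\cH_{\mathcal R}\ve'_\bp$ is a multiple of $[\PP(\fs)]$. By (C3), $\ve'_\bp$ is non-zero on exactly one simple module, namely $D_{\PP(\fs)}$. Also by (C3), $[\fC]_\Bbbk$ is multiplicity free.

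Let $M\subset[\fC]_\Bbbk$ be a submodule. If $D_{\PP(\fs)}$ does not occur in $M$, then $\ve'_\bp M=0$. If it does, then it does not occur in the quotient, and $\ve'_\bp M=\ve'_\bp[\fC]_\Bbbk$. Since $M=\bigoplus\ve'_\bp M$, the submodule $M$ is spanned by the $f_x$ such that $D_{\PP(\fs(x))}$ occurs in $M$.
\end{proof}

Bonnaf\'e and Jacon work with independent parameters and a discrete valuation centered at the specialization. Some restriction on that valuation is necessary. For $n=1$ and $Q^2=-1$, the only non-zero layer of the cell $\{s_0\}$ is indexed by the valuation of $Q+Q^{-1}$, which can be any positive integer. The natural choice of valuation gives their formula.

\begin{corollary}\label{cor:BJ}
Let $q$ and $Q$ be independent, with a monomial order such that $q^r<Q<q^{r+1}$. Let $q_0,Q_0\in\C$ be roots of unity with $q_0^2\ne1$. Define Jantzen filtrations by the order of vanishing at $(q_0,Q_0)$. Then a left cell of shape $\la$ has graded composition multiplicities $d_{\la D}(t)$.
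\end{corollary}

\begin{proof}
For all but finitely many slopes $b/a$ in some open subinterval of $(r,r+1)$, the substitution $(q,Q)=(v^a,v^b)$ preserves the Kazhdan-Lusztig basis and the cells. Let $\xi$ generate the group $\langle q_0,Q_0\rangle$. The condition $(\xi^a,\xi^b)=(q_0,Q_0)$ is a congruence on $(a,b)$, so it holds for infinitely many of these slopes. They all give the same Fock space.

Over the completed local ring at $(q_0,Q_0)$, let $\ve$ be a primitive idempotent belonging to $D$. The graded multiplicity of $D$ records the elementary divisors of the map $x\mapsto(C_wx)_w$ on $\ve[\fC]$, where $w$ runs over the two-sided cell. It is therefore determined by the valuations of finitely many minors. For all but finitely many slopes, the order of each minor along the curve equals its order of vanishing at the point. Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{example}
Let $n=2$, $r=0$ and $\fC=\{s_1,s_0s_1\}$, with basis $e_1,e_2$. The left tableaux are the horizontal and the vertical tilings of the square $(2,2)$. Writing $\{x\}=x+x^{-1}$, we have
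\[
C_{s_0}e_1=e_2,\quad C_{s_0}e_2=-\{Q\}e_2,\quad C_{s_1}e_1=-\{q\}e_1,\quad C_{s_1}e_2=\{q/Q\}e_1.
\]
The cellular form has determinant $\{q/Q\}\{qQ\}$. For $(a,b)=(2,1)$ and $\xi=\sqrt{-1}$, the layers lie in degrees $0$ and $2$, which are the numbers of vertical dominos. For $Q^2=-q^2$ and generic $q$, the vector $e_2$ spans the only non-zero proper submodule, in agreement with Theorem \ref{thm:B}. For $Q^2=-q^{-2}$, that submodule is spanned by $\{Q\}e_1+e_2$ and varies with $q$. So it matters in Theorem \ref{thm:B} that the weights are adjacent to the specialization.
\end{example}

We close with two points that are not settled here. For $s\in\N$, we have determined the module of the cell containing a given element, but we have not needed or proved a description of that cell as a set. Also, we do not know whether $f_x=e_x$ always holds in Theorem \ref{thm:B}, as it does in the example. If it does, the specialized Kazhdan-Lusztig basis is itself adapted to a composition series of the regular module.

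\begin{thebibliography}{99}
\bibitem{Ar} S.~Ariki, On the decomposition numbers of the Hecke algebra of $G(m,1,n)$, J. Math. Kyoto Univ. 36 (1996).
\bibitem{AK} S.~Ariki and K.~Koike, A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction of its irreducible representations, Adv. Math. 106 (1994).
\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, 1994.
\bibitem{Bo} C.~Bonnaf\'e, On Kazhdan-Lusztig cells in type $B$, J. Algebraic Combin. 31 (2010); erratum, ibid. 35 (2012).
\bibitem{BGIL} C.~Bonnaf\'e, M.~Geck, L.~Iancu, and T.~Lam, On domino insertion and Kazhdan-Lusztig cells in type $B_n$, Progr. Math. 284 (2010).
\bibitem{BI} C.~Bonnaf\'e and L.~Iancu, Left cells in type $B_n$ with unequal parameters, Represent. Theory 7 (2003).
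\bibitem{BJ} C.~Bonnaf\'e and N.~Jacon, Cellular structures on Hecke algebras of type $B$, J. Algebra 321 (2009).
\bibitem{BM} W.~Borho and R.~MacPherson, Partial resolutions of nilpotent varieties, Ast\'erisque 101--102 (1983).
\bibitem{Br} T.~Braden, Hyperbolic localization of intersection cohomology, Transform. Groups 8 (2003).
\bibitem{BS} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra III, Represent. Theory 15 (2011).
\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{Ci} D.~Ciubotaru, Jantzen filtrations for graded affine Hecke algebras, arXiv:2609.03651.
\bibitem{Dr} J.~Droschl, Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles, arXiv:2608.29312.
\bibitem{FH} R.~Fujita and D.~Hernandez, Monoidal Jantzen filtrations, arXiv:2402.13544.
\bibitem{Ge} M.~Geck, Constructible characters, leading coefficients and left cells for finite Coxeter groups with unequal parameters, Represent. Theory 6 (2002).
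\bibitem{HP} E.~Howse and T.~Pietraho, Kazhdan-Lusztig left cells in type $B_n$ for intermediate parameters, arXiv:1902.09301.
\bibitem{HM} J.~Hu and A.~Mathas, Quiver Schur algebras for linear quivers, Proc. London Math. Soc. 110 (2015).
\bibitem{LL} \emph{Jantzen filtrations and local Lefschetz theory for quantum loop algebras}, preprint, arXiv:2612.41021.
\bibitem{LM} B.~Leclerc and H.~Miyachi, Constructible characters and canonical bases, J. Algebra 277 (2004).
\bibitem{L3} G.~Lusztig, Cuspidal local systems and graded Hecke algebras I, Publ. Math. IH\'ES 67 (1988); Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989).
\bibitem{L2} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{L1} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.
\bibitem{Mc} W.~M.~McGovern, Left cells and domino tableaux in classical Weyl groups, Compositio Math. 101 (1996).
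\bibitem{P2} T.~Pietraho, Cells and constructible representations in type $B$, New York J. Math. 14 (2008).
\bibitem{P1} T.~Pietraho, Module structure of cells in unequal parameter Hecke algebras, arXiv:0902.1907.
\bibitem{Ro} R.~Rouquier, Familles et blocs d'alg\`ebres de Hecke, C. R. Acad. Sci. Paris 329 (1999).
\bibitem{Sh} P.~Shan, Graded decomposition matrices of $v$-Schur algebras via Jantzen filtration, Represent. Theory 16 (2012).
\bibitem{Ug} D.~Uglov, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan-Lusztig polynomials, Progr. Math. 191 (2000).
\bibitem{VV} M.~Varagnolo and E.~Vasserot, Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011).
\bibitem{W2} B.~Webster, Rouquier's conjecture and diagrammatic algebra, Forum Math. Sigma 5 (2017).
\bibitem{W3} B.~Webster, Weighted Khovanov-Lauda-Rouquier algebras, Doc. Math. 24 (2019).
\bibitem{W1} B.~Webster, On graded presentations of Hecke algebras and their generalizations, Algebr. Comb. 3 (2020).
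\bibitem{Yv} X.~Yvonne, A conjecture for $q$-decomposition matrices of cyclotomic $v$-Schur algebras, J. Algebra 304 (2006).
\end{thebibliography}
\end{document}
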